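\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EX}{\mathbb E}
\newcommand{\PX}{\mathbb P}
\newcommand{\QX}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\tn}{|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Large deviations with vanishing thermal diffusivity]
{Large deviations for the stochastic B\'enard problem\\ down to zero thermal diffusivity}
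\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, 60F10; Secondary 35Q35, 35R60, 76R10}
\keywords{Boussinesq equations, B\'enard convection, large deviations, vanishing diffusivity, multiplicative noise, martingale solutions}

\begin{abstract}
We prove a small noise large deviation principle for the two-dimensional B\'enard problem which is uniform over thermal diffusivities $\ka$ in bounded subsets of $[0,\infty)$, the value $0$ included. The data have only finite energy, the walls are no-slip, the noise is multiplicative and may depend on the velocity gradient, and the topology is the strong energy topology. The upper bound needs only a Lipschitz noise coefficient. At $\ka=0$ the lower bound holds if the coefficient is also Lipschitz for the $H^{-1}$ norm of the temperature, or is local, or is elliptic. The exponent $-1$ is optimal: for each $s<1$ the principle fails for a coefficient which is Lipschitz for the $H^{-s}$ norm.
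\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Convection in a fluid layer heated from below is modelled by the Boussinesq equations, in which a viscous incompressible flow is driven by the buoyancy of the scalar that it transports. Random forcing represents unresolved influences, and large deviation theory measures the chance that a weak noise takes the system far from its deterministic evolution. The diffusivity $\ka$ of the scalar is often much smaller than the viscosity $\nu$. One therefore wants large deviation asymptotics which remain valid when $\ka$ is as small as the noise, or smaller, or zero.

For fixed $\nu,\ka>0$, Duan and Millet \cite{DM} proved a large deviation principle (LDP) in $C([0,T];H)\cap L^2(0,T;V)$, where $H$ is the space of finite energy states and $V$ is the corresponding $H^1$ space. Their noise coefficient is independent of time and Lipschitz on $H$. Their proof, like that of \cite{SS} for the Navier--Stokes equations, uses the variational representation of \cite{BD}. Chueshov and Millet \cite{CM} extended the result to a class of hydrodynamical models. Gradient dependent noise was treated by Pan, Shang, Zhai and Zhang \cite{PSZZ} and by Theewis and Veraar \cite{TV}, whose theorem covers the Boussinesq system. Further extensions, to non-coercive equations and to maximal regularity spaces, are in \cite{Th,TV2}. All these works require both equations to be parabolic, and their estimates degenerate as $\ka\to0$. For $\ka=0$, the closest result known to us is that of Qiu and Tang \cite{QT}. They work on the torus with data in $H^m$ for an integer $m>2$, and with a smooth additive noise acting on the velocity alone; their LDP holds at the level of $H^{m-1}$. Large deviations for transport equations with transport noise are studied in \cite{GL,CLP}.

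We extend the theorem of \cite{DM} to the whole range $\ka\ge0$, with the same boundary conditions and the same finite energy data. The diffusivity $\ka_\e$ may tend to its limit at any rate as the noise level $\e$ tends to $0$, and it may vanish identically. The main result is Theorem \ref{main}. Its upper bound holds for every Lipschitz coefficient, which may be measurable in time and may depend on $\nabla u$ and on $\sqrt\ka\,\nabla\theta$. Its lower bound needs nothing more if the limiting diffusivity is positive. If that limit is $0$, it holds under any one of three conditions: the coefficient is Lipschitz for the $H^{-1}$ norm of the temperature, or is a pointwise function of $(x,u,\theta)$, or is elliptic. These conditions cover all additive trace class noises, random modulation of gravity, and Nemytskii noises that are nonlinear in the temperature. It is natural to hope that the hypothesis of \cite{DM} suffices by itself. Theorem \ref{sharp} shows that it does not, and that $H^{-1}$ cannot be replaced by $H^{-s}$ for any $s<1$.

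Two difficulties arise at $\ka=0$. First, the temperature is not smoothed, so strong compactness cannot come from an embedding. We obtain it for the linear equation with a frozen drift, by the renormalization and energy argument of DiPerna and Lions \cite{DL}. We then transfer it to the nonlinear equation through a Picard iteration whose contraction rate depends neither on $\ka$ nor on the drift. Second, we do not know whether the stochastic equation is pathwise unique, so we cannot use the representation of \cite{BD}. We work instead with arbitrary martingale solutions and produce controls from the entropy form of Girsanov's theorem \cite{Fo,Le}. Changes of measure were applied to possibly non-unique solutions of other equations in \cite{Ma,GHW}. Only the deterministic control equation then has to be uniquely solvable. Uniqueness of finite energy solutions of the deterministic non-diffusive system is due to Danchin and Paicu \cite{DP} in the plane and to He \cite{He} in bounded domains. Here the force depends on the solution and is only integrable in time. We combine a Nagumo type weight in time with two known devices: the Yudovich type $H^{-1}$ estimate used in \cite{LLT}, and the comparison of flows by maximal functions used in \cite{HMMM}.

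The setting is described in \S\ref{s2}. Existence, tightness and uniqueness are the subject of \S\ref{s3}. The LDP is proved in \S\ref{s4}, and the counterexample is given in \S\ref{s5}.

\section{Mathematical formulation}\label{s2}

Fix $\nu,l,T>0$, let $D=(\R/l\mathbb Z)\times(0,1)$, and let $e_2=(0,1)$. For $\ka\ge0$ the velocity $u=(u_1,u_2)$ and the temperature $\theta$ satisfy
\begin{align*}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=\theta e_2+\sqrt\e\,n_1,\qquad\nabla\cdot u=0,\\
\partial_t\theta+u\cdot\nabla\theta-\ka\Delta\theta&=u_2+\sqrt\e\,n_2,
\end{align*}
where $n_1,n_2$ are noises. We impose $u=0$ on $\partial D$, and $\theta=0$ on $\partial D$ if $\ka>0$.

Let $V_1=\{u\in H^1_0(D)^2:\nabla\cdot u=0\}$, let $H_1$ be its closure in $L^2(D)^2$, and set
\[
V_2=H_0^1(D),\qquad H=H_1\times L^2(D),\qquad V=V_1\times V_2.
\]
We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ product and norm, $|\cdot|_{L^p}$ for the $L^p$ norm, and $\|w\|=|\nabla w|$. The letter $\cP$ denotes the orthogonal projection onto $H_1$, or onto $H$; it is bounded on $H^1$. Let $A_1$ be the Stokes operator and $A_2$ the Dirichlet Laplacian $-\Delta$. Put $D(A)=D(A_1)\times D(A_2)$ and $|\theta|_{-s}=|A_2^{-s/2}\theta|$. The eigenfunctions of $A_1$ and $A_2$ are smooth on $\bar D$, and $|w|_{H^2}\le C|A_iw|$ on $D(A_i)$. We use the standard two-dimensional inequalities
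\begin{equation}\label{sob}
|w|_{L^4}^2\le C|w||w|_{H^1},\qquad|w|_{L^\infty}^2\le C|w||w|_{H^2},\qquad|w|_{L^p}\le C\sqrt p\,|w|_{H^1}\quad(p\ge2).
\end{equation}
For $\phi=(u,\theta)$ and $b\in V_1$, define
\[
A_\ka\phi=(\nu A_1u,\ka A_2\theta),\quad B(b,\phi)=\big(\cP(b\cdot\nabla u),\nabla\cdot(b\theta)\big),\quad R\phi=-\big(\cP(\theta e_2),u_2\big).
\]

To treat all $\ka$ in one space, we attach to $\phi=(u,\theta)$ the triple
\[
\Phi=(u,\theta,q),\qquad q=\sqrt\ka\,\nabla\theta\quad(q=0\text{ if }\ka=0).
\]
In the same way $\Psi$ is the triple attached to $\psi=(v,\eta)$. Let $\cV=V_1\times L^2(D)\times L^2(D)^2$, with $\|\Phi\|_\cV^2=\|u\|^2+|\theta|^2+|q|^2$. The path space is the separable Banach space
\[
X=\{\Phi\in L^2(0,T;\cV):\phi\in C([0,T];H)\},\qquad\|\Phi\|_X^2=\sup_{t\le T}|\phi(t)|^2+\int_0^T\|\Phi\|_\cV^2\,dt.
\]
Let $X_\ka$ be the closed subspace on which $\theta\in L^2(0,T;V_2)$ and $q=\sqrt\ka\,\nabla\theta$ if $\ka>0$, and on which $q=0$ if $\ka=0$. For $\ka>0$ it is isomorphic to $C([0,T];H)\cap L^2(0,T;V)$.

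Let $W$ be a Wiener process in $H$ with trace class covariance $Q\neq0$. Let $H_0=Q^{1/2}H$, with product $(\cdot,\cdot)_0$ and norm $|\cdot|_0$, and let $L_Q$ be the space of Hilbert--Schmidt operators from $H_0$ to $H$. The following hypothesis on the noise coefficient $\s=(\s_1,\s_2)$ is in force throughout.

\medskip\noindent{\bf Assumption A.} The map $\s:[0,T]\times\cV\to L_Q$ is Borel, and for some $K>0$,
\[
|\s(t,0)|_{L_Q}^2\le K,\qquad|\s(t,\Phi)-\s(t,\Psi)|_{L_Q}^2\le K\|\Phi-\Psi\|_\cV^2 .
\]

\smallskip
The coefficients allowed in the LDP of \cite{DM} satisfy Assumption A with $K$ independent of $\ka$. For fixed $\ka>0$, so does any coefficient which is Lipschitz on $V$, since $\theta=-\ka^{-1/2}A_2^{-1}\nabla\cdot q$. We usually omit the variable $t$. The system is
\begin{equation}\label{Benard}
d\phi+[A_\ka\phi+B(u,\phi)+R\phi]\,dt=\sqrt\e\,\s(\Phi)\,dW,\qquad\phi(0)=\xi\in H.
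\end{equation}

\section{Well-posedness}\label{s3}

Let $\mathcal A$ be the class of predictable processes with paths in $L^2(0,T;H_0)$. For $h\in\mathcal A$, consider the controlled equation
\begin{equation}\label{control}
d\phi+[A_\ka\phi+B(u,\phi)+R\phi]\,dt=\s(\Phi)\,(h\,dt+\sqrt\e\,dW),\qquad\phi(0)=\xi.
\end{equation}
A \emph{solution} consists of a filtered probability space satisfying the usual conditions and carrying $W$ and $h$, together with an adapted process $\phi$ such that $\Phi\in X_\ka$ a.s.\ and \eqref{control} holds in $D(A)'$. For $\e=0$ and deterministic $h$, we denote by $\cS_{\ka,\xi}(h)\subset X_\ka$ the set of paths which solve \eqref{control}, and we call them \emph{skeleton solutions}. Set
\[
c_0=2(\nu\wedge1),\qquad\e_0=\frac{c_0}{8K}.
\]

At $\ka=0$ we shall use either of the following conditions on $\s(t,u,\theta):=\s(t,u,\theta,0)$.

\medskip\noindent{\bf (B.1)} (\emph{Weakly Lipschitz noise.}) For each $N$ there is $L_N$ such that, if $|u|,|\theta|,|\eta|\le N$,
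\[
\big\|[\s(t,u,\theta)-\s(t,u,\eta)]h\big\|_{V'}\le L_N\,|h|_0\,|\theta-\eta|_{-1},\qquad h\in H_0.
\]

\noindent{\bf (B.2)} (\emph{Local noise.}) One has
\[
\s(t,u,\theta)h=\cP\big[g(t,\cdot,u(\cdot),\theta(\cdot))h\big]+(\tilde\s(t,u)h,0).
\]
Here $\tilde\s(t,\cdot)$ is Lipschitz from $V_1$ to the Hilbert--Schmidt operators $H_0\to H_1$, uniformly in $t$. The Borel map $g$ takes values in the Hilbert--Schmidt operators $H_0\to\R^3$ and satisfies, for $x,x'\in D$ and $z,z'\in\R^3$,
\[
|g(t,x,0)|\le L,\qquad|g(t,x,z)-g(t,x',z')|\le L\big(|z-z'|+(1+|z|)\operatorname{dist}(x,x')\big).
\]

\smallskip
Condition (B.1) holds whenever $\s$ does not depend on $\theta$. It is preserved if one adds a noise $\sum_k\cP(\theta a_k)\,dW^k$, where the $W^k$ are the coordinates of $W$ and $\sum_k|a_k|^2_{W^{1,\infty}(D)^3}<\infty$. Random modulation of gravity is of this form.

\begin{theorem}\label{wp}
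Let $\ka\ge0$, $\xi\in H$, $\e\in[0,\e_0]$ and $h\in L^2(0,T;H_0)$.
\begin{enumerate}
\item[(i)] Equation \eqref{control} has a solution. In particular, $\cS_{\ka,\xi}(h)$ is not empty.
\item[(ii)] If $\ka>0$, the solution is pathwise unique.
\item[(iii)] If $\ka=0$ and {\rm(B.1)} or {\rm(B.2)} holds, then $\cS_{0,\xi}(h)$ is a single path.
\end{enumerate}
\end{theorem}

We first study the linear equation
\begin{equation}\label{lin0}
d\psi+[A_\ka\psi+B(b,\psi)+R\psi]\,dt=f\,dt+G\,dW,\qquad\psi(0)=\xi.
\end{equation}
The processes $b$, $f$ and $G$ are predictable. Their paths lie in $\cY:=L^\infty(0,T;H_1)\cap L^2(0,T;V_1)$, in $L^1(0,T;H)$ and in $L^2(0,T;L_Q)$ respectively.

\begin{lemma}\label{energy}
Let $\psi=(v,\eta)$ be adapted, weakly continuous in $H$, and satisfy \eqref{lin0}. Suppose that $v\in L^2(0,T;V_1)$ and $\sqrt\ka\,\eta\in L^2(0,T;V_2)$ a.s. Then a.s.\ $\Psi=(v,\eta,q)\in X_\ka$ and, for all $t$,
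\begin{align}\label{EI}
|\psi(t)|^2+2\int_0^t(\nu\|v\|^2+|q|^2)\,ds={}&|\xi|^2+\int_0^t\big[4(v_2,\eta)+2(f,\psi)+|G|_{L_Q}^2\big]ds\nonumber\\
&+2\int_0^t(\psi,G\,dW).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sob}, $b$ and $v$ belong to $L^4((0,T)\times D)$, so $\cP(b\cdot\nabla v)\in L^2(0,T;V_1')$. It\^o's formula in a Gelfand triple \cite{Pa} therefore applies to $|v|^2$, and the transport term drops out. The same holds for $\eta$ if $\ka>0$.

Let $\ka=0$ and $\tilde f=f_2+v_2$. By Hardy's inequality, $b/\operatorname{dist}(\cdot,\partial D)\in L^2((0,T)\times D)$. Cutting off near the walls, we see that the equation for $\eta$ can be tested against all of $C^\infty(\bar D)$. Hence the extensions by zero satisfy the same equation on the torus $\T=(\R/l\mathbb Z)\times(\R/2\mathbb Z)$, where $b$ is divergence free and lies in $L^2(0,T;H^1)$. Mollification in $x$ at scale $\delta$ gives
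\begin{equation}\label{moll}
d\eta^\delta+b\cdot\nabla\eta^\delta\,dt=(\tilde f^\delta+r^\delta)\,dt+G_2^\delta\,dW,
\end{equation}
and $r^\delta\to0$ in $L^1((0,T)\times\T)$ by the commutator lemma \cite[Lemma II.1]{DL}.

Let $\beta\in C^2(\R)$ be even, with $\beta(0)=0$ and with $\beta''$ compactly supported and valued in $[0,2]$. Apply It\^o's formula to $\int_\T\beta(\eta^\delta)\,dx$. The transport term vanishes, and the contribution of $r^\delta$ tends to $0$ because $\beta'$ is bounded. Let $\delta\to0$ and then $\beta''\uparrow2$. The left side converges for each $t$. By dominated convergence the integrals on the right converge in probability, uniformly in $t$. Thus a.s., for all $t$,
\[
|\eta(t)|^2=|\eta(0)|^2+\int_0^t\big[2(\tilde f,\eta)+|G_2|_{L_Q}^2\big]ds+2\int_0^t(\eta,G_2\,dW).
\]
This proves \eqref{EI}. It also shows that $|\eta(\cdot)|$ is continuous, so $\eta$ is strongly continuous.
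\end{proof}

\begin{lemma}\label{detcomp}
Let $G=0$ and let $b,f$ be deterministic. Then \eqref{lin0} has a unique solution $\Psi\in X_\ka$. Suppose that $\ka_n\to\ka$, that $\xi_n\to\xi$ in $H$, that $(b_n)$ is bounded in $\cY$, and that $(f_n)$ is bounded in $L^2(0,T;H\cap H^1(D)^3)$. Then the corresponding solutions $\Psi_n$ have a subsequence which converges in $X$.
\end{lemma}

\begin{proof}
Galerkin's method gives a solution satisfying the hypotheses of Lemma \ref{energy}, and \eqref{EI} gives uniqueness.

By \eqref{EI} and Gronwall's lemma, $(\Psi_n)$ is bounded in $X$. Hence $(\partial_t\psi_n)$ is bounded in $L^2(0,T;D(A)')$. Along a subsequence, $\psi_n(t)\to\psi(t)$ weakly in $H$, uniformly in $t$, and therefore $\psi_n\to\psi$ in $C([0,T];(H^1(D)^3)')$. We may also assume that $(v_n,b_n,f_n)\to(v,b,f)$ weakly in $L^2(0,T;H^1)$ and that $q_n\to q$ weakly in $L^2$. Then $q=\sqrt\ka\,\nabla\eta$.

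These convergences allow us to pass to the limit in $\int(b_n\cdot\nabla\varphi,\psi_n)\,ds$ for each eigenfunction $\varphi$. So $\psi$ solves \eqref{lin0} and satisfies \eqref{EI}. They also show that, if $t_n\to t$, the right side of \eqref{EI} for $\psi_n$ at time $t_n$ tends to that for $\psi$ at time $t$. Hence the vectors
\[
\big(\psi_n(t_n),\ \sqrt{2\nu}\,1_{[0,t_n]}\nabla v_n,\ \sqrt2\,1_{[0,t_n]}q_n\big)
\]
converge weakly and their norms converge to the norm of the limit. They therefore converge strongly. As $(t_n)$ is arbitrary and $\psi$ is continuous, $\Psi_n\to\Psi$ in $X$.
\end{proof}

Next, for $h\in\mathcal A$ and $0\le\e\le\e_0$, consider
\begin{equation}\label{lin}
d\psi+[A_\ka\psi+B(b,\psi)+R\psi]\,dt=G\,(h\,dt+\sqrt\e\,dW),\qquad\psi(0)=\xi,
\end{equation}
and set $\rho(t)=\int_0^t(2+c_0+\e_0^{-1}|h|_0^2)\,ds$. We call a sequence $(\e_n,\ka_n,\xi_n,h_n)$ \emph{admissible} if $\e_n\in[0,\e_0]$, if $(\ka_n,\xi_n)$ converges in $[0,\infty)\times H$, and if $\int_0^T|h_n|_0^2\,dt$ is bounded in probability. The probability space may depend on $n$.

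\begin{lemma}\label{linear}
Equation \eqref{lin} has a unique adapted solution with $\Psi\in X_\ka$ a.s. It satisfies
\begin{equation}\label{weighted}
e^{-\rho(t)}|\psi(t)|^2+c_0\int_0^te^{-\rho}\|\Psi\|_\cV^2\,ds\le|\xi|^2+2\e_0\int_0^te^{-\rho}|G|_{L_Q}^2\,ds+M(t),
\end{equation}
where $M$ is a continuous local martingale with $M(0)=0$. For $r,a,N>0$,
\begin{equation}\label{prob}
\PX(\|\Psi\|_X^2>r)\le\PX\Big(\int_0^T|h|_0^2\,dt>N\Big)+\PX\Big(\int_0^T|G|_{L_Q}^2\,dt>a\Big)+C_N\frac{|\xi|^2+a}r,
\end{equation}
where $C_N$ does not depend on $\ka$, $\e$ or $b$.

Along an admissible sequence, if $(b_n)$ is bounded in probability in $\cY$ and $(G_n)$ is tight in $L^2(0,T;L_Q)$, then $(\Psi_n)$ is tight in $X$.
\end{lemma}

\begin{proof}
Inequality \eqref{weighted} follows from \eqref{EI} and the bounds
\[
4(v_2,\eta)\le2|\psi|^2,\qquad2(Gh,\psi)\le\e_0|G|_{L_Q}^2+\e_0^{-1}|h|_0^2|\psi|^2.
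\]
It implies uniqueness. Let $\tau=T\wedge\inf\{t:\int_0^t|G|_{L_Q}^2ds>a\}$. Then $|\xi|^2+2\e_0a+M(t\wedge\tau)$ is a nonnegative local martingale which dominates the left side of \eqref{weighted} up to time $\tau$. The maximal inequality for nonnegative supermartingales gives \eqref{prob}.

Let $\Pi_k$ be the projection onto the first $k$ eigenfunctions of $(A_1,A_2)$. Set
\[
G^k=1_{\{|G|_{L_Q}\le k\}}\Pi_kG,\qquad m^k=\sqrt\e\int_0^\cdot G^k\,dW.
\]
A process $\psi^k$ solves \eqref{lin} with $G^k$ in place of $G$ if and only if $\psi^k-m^k$ solves, path by path, the deterministic equation of Lemma \ref{detcomp} with
\[
f^k=G^kh-A_\ka m^k-B(b,m^k)-Rm^k\in L^2(0,T;H\cap H^1(D)^3).
\]
So $\psi^k$ exists. It is adapted, being a limit of Galerkin approximations. Now $G^k\to G$ in $L^2(0,T;L_Q)$, uniformly for $G$ in compact sets, because compact sets are uniformly square integrable. By \eqref{prob}, applied to differences, $(\Psi^k)$ is Cauchy in probability in $X$. Its limit solves \eqref{lin}.

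For the last statement, the same argument shows that $\|\Psi_n-\Psi_n^k\|_X\to0$ in probability as $k\to\infty$, uniformly in $n$. In a Polish space, a sequence which is uniformly approximable in probability by tight sequences is tight. So we may fix $k$. By Kolmogorov's criterion, $(m_n^k)_n$ is tight in $C([0,T];\Pi_kH)$, and the attached triples are tight in $X$. The sequence $(f_n^k)_n$ is bounded in probability in $L^2(0,T;H^1(D)^3)$. By Lemma \ref{detcomp}, the triples attached to $\psi_n^k-m_n^k$ are tight in $X$ as well.
\end{proof}

\begin{prop}\label{tight}
Given $b$ and $h$, equation \eqref{lin} with $G=\s(\Psi)$ has a unique solution. Along an admissible sequence, $\|\Psi_n\|_X$ is bounded in probability, whatever the drifts $b_n$. If $(b_n)$ is bounded in probability in $\cY$, then $(\Psi_n)$ is tight in $X$. In particular, any solutions $\Phi_n$ of \eqref{control} along an admissible sequence are tight in $X$.
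\end{prop}

\begin{proof}
For a predictable $\cV$-valued process, set $\tn\Psi\tn^2=\EX\int_0^Te^{-\rho}\|\Psi\|_\cV^2\,dt$. Let $\Gamma\Psi$ be the solution of \eqref{lin} with $G=\s(\Psi)$. Since $2\e_0K=c_0/4$, localization in \eqref{weighted} gives
\[
\tn\Gamma\Psi-\Gamma\Psi'\tn\le\tfrac12\tn\Psi-\Psi'\tn,\qquad c_0\tn\Gamma0\tn^2\le|\xi|^2+2\e_0KT.
\]
So $\Gamma$ has a unique fixed point $\Psi$ of finite norm. Every solution has finite norm. Indeed, $2\e_0|\s(\Psi)|_{L_Q}^2\le\frac{c_0}2(1+\|\Psi\|_\cV^2)$, and after stopping, the last term can be absorbed in \eqref{weighted}. Moreover,
\[
\tn\Psi-\Gamma^k0\tn\le C\,2^{-k},\qquad k\ge0,
\]
where $C$ depends only on $\nu,K,T$ and a bound for $|\xi|$.

Along an admissible sequence, $\rho_n(T)$ is bounded in probability. Taking $k=0$ and using \eqref{prob}, we see that $\|\Psi_n\|_X$ is bounded in probability. In the same way, $\|\Psi_n-\Gamma_n^{k+1}0\|_X\to0$ in probability as $k\to\infty$, uniformly in $n$. The map $\Psi\mapsto\s(\Psi)$ is continuous from $X$ to $L^2(0,T;L_Q)$. So, if the drifts are bounded in probability, Lemma \ref{linear} shows by induction on $k$ that each sequence $(\Gamma_n^k0)_n$ is tight. Hence $(\Psi_n)$ is tight.

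For the last assertion take $b_n=u_n$, which is bounded in probability in $\cY$ by the second assertion.
\end{proof}

The next two lemmas prepare the proof of uniqueness at $\ka=0$. Their constants may depend on the solutions under consideration.

\begin{lemma}\label{reg}
If $\Phi\in\cS_{0,\xi}(h)$, then
\[
\int_0^Tt\,|A_1u|^2\,dt<\infty,\qquad\int_0^t|u|_{L^\infty}\,ds\le C\sqrt t.
\]
\end{lemma}

\begin{proof}
By Assumption A, $F=(1+\|u\|)^{-1}[\cP(\theta e_2)+\s_1(\Phi)h]$ belongs to $L^2(0,T;H_1)$. Put $\hat u=u/\|u\|$, with $\hat u=0$ where $u=0$. Then $v=u$ solves the linear problem
\[
\partial_tv+\nu A_1v+\cP(u\cdot\nabla v)=\big[1+(\nabla v,\nabla\hat u)\big]F,\qquad v(0)=u(0).
\]
The energy estimate shows that this problem has only one solution in $\cY$. It also shows that the Galerkin approximations $v_k$ in the eigenbasis of $A_1$ are bounded in $\cY$, so they converge weakly to $u$. Testing with $A_1v_k$ and using $|u\cdot\nabla v_k|\le C|u|_{L^4}\|v_k\|^{1/2}|A_1v_k|^{1/2}$, we get
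\[
\frac d{dt}\big(t\|v_k\|^2\big)+\nu t|A_1v_k|^2\le\|v_k\|^2+C\big(|u|_{L^4}^4+|F|^2\big)\,t\|v_k\|^2+C|F|^2.
\]
Gronwall's lemma gives the first bound. By \eqref{sob}, $|u(s)|_{L^\infty}\le Cs^{-1/4}(s|A_1u|^2)^{1/4}$, and H\"older's inequality gives the second.
\end{proof}

Set $\mu(r)=4+\log^+(1/r)$ for $r>0$, so that $r^{-1/\mu(r)}\le e$.

\begin{lemma}\label{osgood}
Let $u,v$ satisfy the conclusions of Lemma \ref{reg}, and let $U=u-v$. Let $y\ge0$ be absolutely continuous on $[0,T]$, with $y(0)=0$. Suppose that a.e.\ on $\{y>0\}$,
\begin{equation}\label{yineq}
y'+\nu\|U\|^2\le\gamma y+J,
\end{equation}
where $0\le\gamma\in L^1(0,T)$ and $J$ satisfies both
\begin{align}
J&\le C\big(|u|_{L^\infty}+|v|_{L^\infty}\big)\sqrt y,\label{J1}\\
J&\le C\sqrt{\mu(y)}\,\big[\sqrt y\,\|U\|+y\,(|A_1u|+|A_1v|)\big].\label{J2}
\end{align}
Then $y\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{J1} and Gronwall's lemma, $\sqrt{y(t)}\le C\int_0^t(|u|_{L^\infty}+|v|_{L^\infty})\,ds$. Hence $y(t)\le C_1t$. By \eqref{J2} and Young's inequality,
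\[
y'\le\frac y{2t}+\gamma_1\,y\,\mu(y),\qquad\gamma_1=\gamma+C\big(1+t|A_1u|^2+t|A_1v|^2\big)\in L^1(0,T).
\]
Let $z=y/\sqrt t$. Then $z(0+)=0$ and $z^2\le C_1y$, whence $\mu(y)\le C\mu(z)$. So $z'\le C\gamma_1z\mu(z)$ a.e.\ on $\{z>0\}$. Since $\int_{0+}dr/(r\mu(r))=\infty$, Osgood's lemma gives $z\equiv0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{wp}.}

\noindent{\bf Step 1: existence.}
Let $\Phi_n$ solve \eqref{lin} with $G=\s(\Phi_n)$ and with the delayed drift $b_n(t)=1_{\{t>1/n\}}u_n(t-1/n)$. It is obtained by applying Proposition \ref{tight} successively on the intervals $[0,k/n]$. By the same proposition, $\|\Phi_n\|_X$ is bounded in probability. Hence so is $\|b_n\|_\cY$, and $(\Phi_n)$ is tight in $X$.

By Skorokhod's theorem, a subsequence of $(\Phi_n,W)$ has copies $(\Phi_n,W_n)$ which converge a.s.\ in $X\times C([0,T];H)$ to a pair $(\Phi,W)$. Independence of the increments from the past is preserved in the limit, so $W$ is a Wiener process for the augmented filtration of $(\Phi,W)$. Almost surely, $b_n\to u$ in $L^2(0,T;V_1)$ and $\s(\Phi_n)\to\s(\Phi)$ in $L^2(0,T;L_Q)$. The stochastic integrals then converge in probability in $L^2(0,T;H)$, by \cite[Lemma 2.1]{DGT}. Hence $\Phi$ solves \eqref{control}.

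\smallskip\noindent{\bf Step 2: uniqueness for $\ka>0$.}
The difference $\psi=\phi-\phi'$ of two solutions satisfies \eqref{lin} with $\xi=0$, $b=u$ and $G=\s(\Phi)-\s(\Phi')$, with the additional term $B(u-u',\phi')\in L^2(0,T;V')$ on the left. By \eqref{sob},
\[
2|\langle B(u-u',\phi'),\psi\rangle|\le\tfrac{c_0}2\|\Psi\|_\cV^2+C_\ka\|\phi'\|^2|\psi|^2.
\]
Add $C_\ka\int_0^t\|\phi'\|^2ds$ to $\rho$. Since $2\e_0K=c_0/4$, the computation leading to \eqref{weighted} gives $e^{-\rho}|\psi|^2\le M$. A nonnegative local martingale starting at $0$ vanishes, so $\psi=0$.

\smallskip\noindent{\bf Step 3: uniqueness under (B.1).}
Let $(u,\theta,0)$ and $(v,\eta,0)$ belong to $\cS_{0,\xi}(h)$. Put $U=u-v$, $\Theta=\theta-\eta$ and $(g_1,g_2)=[\s(u,\theta)-\s(v,\eta)]h$. By \eqref{sob},
\begin{equation}\label{Ueq}
\frac d{dt}|U|^2+2\nu\|U\|^2\le C\|v\|\,|U|\,\|U\|+2(\Theta e_2+g_1,U).
\end{equation}
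By Lemma \ref{reg}, $\partial_t\Theta=-\nabla\cdot(u\theta-v\eta)+U_2+g_2$ belongs to $L^1(0,T;V_2')$. Let $\zeta=A_2^{-1}\Theta$, so that $\|\zeta\|=|\Theta|_{-1}$. Then
\[
\frac d{dt}\|\zeta\|^2=J+2(U_2+g_2,\zeta),\qquad J=2(u\theta-v\eta,\nabla\zeta).
\]
Set $y=|U|^2+\|\zeta\|^2$. We have $|(\Theta,U_2)|\le\|\zeta\|\|U\|$. Changing first the velocity and then the temperature, we deduce from Assumption A and (B.1) that
\[
|(g_1,U)+(g_2,\zeta)|\le C|h|_0\big(\sqrt y\,\|U\|+y\big).
\]
So \eqref{yineq} holds with $\gamma=C(1+\|v\|^2+|h|_0^2)$. Since $\theta$ and $\eta$ are bounded in $L^2$, \eqref{J1} holds too.

To check \eqref{J2}, write $u\theta-v\eta=u\Theta+U\eta$. As $u$ is divergence free and vanishes on $\partial D$,
\[
(u\Theta,\nabla\zeta)=-\int_D\Delta\zeta\;u\cdot\nabla\zeta\,dx=\sum_{i,j}\int_D\partial_i\zeta\,\partial_iu_j\,\partial_j\zeta\,dx.
\]
We have $|\nabla\zeta|_{L^4}\le C|\Theta|\le C$. For $p\ge4$, interpolation between $L^2$ and $L^4$ and \eqref{sob} give
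\begin{align*}
|(u\Theta,\nabla\zeta)|&\le C|\nabla u|_{L^p}|\nabla\zeta|^2_{L^{2p/(p-1)}}\le C\sqrt p\,|A_1u|\,y^{1-2/p},\\
|(U\eta,\nabla\zeta)|&\le|\eta|\,|U|_{L^p}|\nabla\zeta|_{L^{2p/(p-2)}}\le C\sqrt p\,\|U\|\,y^{1/2-2/p}.
\end{align*}
The choice $p=\mu(y)$ yields \eqref{J2}. By Lemma \ref{osgood}, $y\equiv0$.

\smallskip\noindent{\bf Step 4: uniqueness under (B.2).}
Keep the notation $u,\theta,v,\eta,U$, and extend these functions by zero to $\T$. By \cite[Section III]{DL}, the divergence free field $u\in L^2(0,T;H^1(\T))\cap L^1(0,T;L^\infty)$ has a flow $Z$. This means that $t\mapsto Z_t(x)$ is an integral curve of $u$ starting at $x$, for a.e.\ $x$, and that each $Z_t$ preserves Lebesgue measure. The flow fixes a.e.\ point outside $D$, so it preserves $D$ up to null sets. Evaluating \eqref{moll} along the flow and letting $\delta\to0$, we get
\begin{equation}\label{lagr}
\theta(t)\circ Z_t=\theta(0)+\int_0^t\big[u_2+\s_2(u,\theta)h\big](s)\circ Z_s\,ds\quad\text{in }L^2(D).
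\end{equation}
Let $\tilde Z$ be the flow of $v$, and set
\[
\lambda(t)=\operatorname*{ess\,sup}_{x\in D}\operatorname{dist}(Z_t(x),\tilde Z_t(x)),\qquad\Xi=\theta\circ Z-\eta\circ\tilde Z,\qquad y=|U|^2+|\Xi|^2+\lambda^2.
\]
The function $\lambda$ is absolutely continuous, with $|\lambda'|\le|u|_{L^\infty}+|v|_{L^\infty}$. So $J:=2\lambda\lambda'$ satisfies \eqref{J1}. Also, for a.e.\ $t$,
\[
\lambda'\le|U|_{L^\infty}+\sup\{|v(x)-v(x')|:\operatorname{dist}(x,x')\le\lambda\}.
\]
Let $r=\sqrt y\ge\lambda$ and $p\ge4$. Morrey's inequality, whose constant is uniform in $p\ge4$, and comparison of $U$ with its averages on balls of radius $r$ give
\[
\lambda'\le Cr^{-2/p}|U|_{L^p}+Cr^{1-2/p}\big(|\nabla U|_{L^p}+|\nabla v|_{L^p}\big).
\]
With \eqref{sob} and $p=\mu(y)$, this proves \eqref{J2}.

For $w\in H^1(\T)$, outside a null set, $|w(x)-w(x')|$ is at most $C\operatorname{dist}(x,x')$ times the sum of the values at $x$ and $x'$ of the maximal function of $|\nabla w|$. The maximal theorem and the preservation of measure imply
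\begin{equation}\label{maxf}
|w\circ Z-w\circ\tilde Z|\le C\lambda\|w\|.
\end{equation}
In particular, $|u\circ Z-v\circ\tilde Z|\le C(1+\|v\|)\sqrt y$. Define the $\R^3$-valued functions
\[
F=(\theta e_2,u_2)+g(\cdot,u,\theta)h,\qquad\tilde F=(\eta e_2,v_2)+g(\cdot,v,\eta)h.
\]
By (B.2),
\[
|\tilde F|\le C(1+|h|_0),\qquad|F\circ Z-\tilde F\circ\tilde Z|\le C(1+|h|_0)(1+\|v\|)\sqrt y.
\]
Hence \eqref{lagr} gives $\frac d{dt}|\Xi|^2\le C(1+|h|_0)(1+\|v\|)y$. Regard $U$ as $\R^3$-valued, with last component $0$. Then, by \eqref{maxf},
\begin{align*}
(F-\tilde F,U)&=(F\circ Z-\tilde F\circ\tilde Z,U\circ Z)+(\tilde F\circ\tilde Z,U\circ Z-U\circ\tilde Z)\\
&\le C(1+|h|_0)\big[(1+\|v\|)y+\sqrt y\,\|U\|\big].
\end{align*}
The remaining forcing term in \eqref{Ueq}, which comes from $\tilde\s$, is at most $C|h|_0\|U\|\sqrt y$. Thus \eqref{yineq} holds with $\gamma=C(1+\|v\|^2+|h|_0^2)$, and Lemma \ref{osgood} gives $y\equiv0$. So $u=v$, $Z=\tilde Z$ and $\theta=\eta$. \hfill$\Box$

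\begin{remark}\label{sameforce}
If $\Phi\in\cS_{0,\xi}(h)$, $\Phi'\in\cS_{0,\xi}(h')$ and $\s(\Phi)h=\s(\Phi')h'$, then $\Phi=\Phi'$ under Assumption A alone. This is Step 3 with $g_1=g_2=0$. Formula \eqref{lagr} also needs only Assumption A.
\end{remark}

\section{Large deviations}\label{s4}

\begin{defn}
A function $I:X\to[0,\infty]$ is a \emph{good rate function} if $\{I\le a\}$ is compact for every $a<\infty$. A family $(\Phi^\e)$ satisfies the LDP in $X$ with rate function $I$ if, for all closed sets $F$ and open sets $O$,
\begin{align}
\limsup_{\e\to0}\e\log\PX(\Phi^\e\in F)&\le-\inf_FI,\label{UB}\\
\liminf_{\e\to0}\e\log\PX(\Phi^\e\in O)&\ge-\inf_OI.\label{LB}
\end{align}
\end{defn}

With the convention $\inf\emptyset=\infty$, our rate function is
\[
I_{\ka,\xi}(\Phi)=\inf\Big\{\frac12\int_0^T|h|_0^2\,dt:\ h\in L^2(0,T;H_0),\ \Phi\in\cS_{\ka,\xi}(h)\Big\}.
\]
The following alternative to (B.1) and (B.2) asks for no more regularity in $\theta$ than Assumption A.

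\medskip\noindent{\bf (B.3)} (\emph{Elliptic noise.}) One has $\s(t,\Phi)=\s^0(t)\cM(t,\Phi)$, where $\s^0:[0,T]\to L_Q$, and $\cM$ is a norm continuous map from $[0,T]\times\cV$ to the invertible operators on $H_0$, with $\cM$ and $\cM^{-1}$ uniformly bounded.

\begin{prop}[Weak convergence]\label{weak}
Let $\Phi_n$ solve \eqref{control} along an admissible sequence with $\e_n\to0$ and $(\ka_n,\xi_n)\to(\ka,\xi)$. Let $E_n$ be events with $\liminf_n\PX_n(E_n)>0$. Then, along a subsequence, there are points $\omega_n\in E_n$ at which
\[
\Phi_n\to\Phi\text{ in }X,\quad h_n\rightharpoonup h\text{ in }L^2(0,T;H_0),\quad\s(\Phi_n)h_n\rightharpoonup\s(\Phi)h\text{ in }L^1(0,T;H),
\]
for some $h$ and some $\Phi\in\cS_{\ka,\xi}(h)$.
\end{prop}

\begin{proof}
By Proposition \ref{tight}, $(\Phi_n)$ is tight. In particular $\int_0^T|\s(\Phi_n)|_{L_Q}^2dt$ is bounded in probability, so $m_n=\sqrt{\e_n}\int_0^\cdot\s(\Phi_n)\,dW$ tends to $0$ in probability in $C([0,T];H)$. We can therefore choose a compact set $\mathcal K\subset X$, a number $N$ and a sequence $\delta_n\to0$ such that, for large $n$, the event
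\[
E_n\cap\Big\{\Phi_n\in\mathcal K,\ \int_0^T|h_n|_0^2\,dt\le N,\ \sup_t|m_n(t)|\le\delta_n\Big\}
\]
has positive probability. Pick in it a point $\omega_n$ at which the equation holds. Along a subsequence, $\Phi_n(\omega_n)$ converges in $X$ to some $\Phi$, which belongs to $X_\ka$, and $h_n(\omega_n)$ converges weakly to some $h$. Since $\s(\Phi_n)\to\s(\Phi)$ strongly in $L^2(0,T;L_Q)$, the products converge weakly in $L^1(0,T;H)$. We may then pass to the limit in each term of \eqref{control}.
\end{proof}

\begin{prop}[Compactness]\label{compact}
For all $\ka\ge0$ and $\xi\in H$, $I_{\ka,\xi}$ is a good rate function.
\end{prop}

\begin{proof}
Let $I_{\ka,\xi}(\Phi_n)\le a$. Choose $h_n$ with $\Phi_n\in\cS_{\ka,\xi}(h_n)$ and $\frac12\int_0^T|h_n|_0^2dt\le a+1/n$. Proposition \ref{weak}, with $\e_n=0$, gives a subsequence converging to some $\Phi\in\cS_{\ka,\xi}(h)$. By weak lower semicontinuity, $\frac12\int_0^T|h|_0^2dt\le a$.
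\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose that Assumption A holds. Let $\ka_\e\to\ka$ in $[0,\infty)$ and $\xi_\e\to\xi$ in $H$ as $\e\to0$. For $0<\e\le\e_0$, let $\Phi^\e$ be any solution of \eqref{Benard} with diffusivity $\ka_\e$ and initial condition $\xi_\e$.
\begin{enumerate}
\item[(i)] The upper bound \eqref{UB} holds with the good rate function $I_{\ka,\xi}$.
\item[(ii)] Suppose that $\ka>0$, or that $\ka=0$ and one of {\rm(B.1)}, {\rm(B.2)}, {\rm(B.3)} holds. Then $(\Phi^\e)$ satisfies the LDP in $X$ with the good rate function $I_{\ka,\xi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1: upper bound.} Let $F$ be closed and let $-a$ be the left side of \eqref{UB}. We may assume that $a<\infty$. Choose $\e_n\to0$ in $(0,1)$ such that $p_n=\PX(\Phi^{\e_n}\in F)$ satisfies $-\e_n\log p_n\to a$. Define a probability $\QX_n=\cD_n\PX$, equivalent to $\PX$, by
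\[
\cD_n=\e_n+(1-\e_n)\,p_n^{-1}\,1_{\{\Phi^{\e_n}\in F\}}.
\]
Then $\e_n\le\cD_n\le1/p_n$ and $\QX_n(\Phi^{\e_n}\in F)\ge1-\e_n$.

Let $\cD_n(t)$ be the c\`adl\`ag version of $\EX(\cD_n|\mathcal F_t)$. Its Kunita--Watanabe decomposition is the sum of an integral $\int_0^t(\beta_n,dW)_0$, with $\EX\int_0^T|\beta_n|_0^2dt<\infty$, and a martingale orthogonal to $W$. Set $h_n(t)=\sqrt{\e_n}\,\beta_n(t)/\cD_n(t-)$. By the theorems of Girsanov and L\'evy, $\tilde W=W-\e_n^{-1/2}\int_0^\cdot h_n\,dt$ is a Wiener process with covariance $Q$ under $\QX_n$. So, under $\QX_n$, the process $\Phi^{\e_n}$ solves \eqref{control} with control $h_n$.

Since $\cD_n$ is bounded above and below, $\EX_{\QX_n}\int_0^T|h_n|_0^2dt$ is finite. The variable
\begin{equation}\label{expo}
\mathcal E_n=\exp\Big(\frac1{\sqrt{\e_n}}\int_0^T(h_n,dW)_0-\frac1{2\e_n}\int_0^T|h_n|_0^2\,dt\Big)
\end{equation}
satisfies $\EX\,\mathcal E_n\le1$. By Jensen's inequality, $\EX_{\QX_n}\log(\mathcal E_n/\cD_n)\le\log\EX\,\mathcal E_n\le0$. Writing $\mathcal E_n$ in terms of $\tilde W$, we deduce
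\[
\EX_{\QX_n}\frac12\int_0^T|h_n|_0^2\,dt=\e_n\EX_{\QX_n}\log\mathcal E_n\le\e_n\EX_{\QX_n}\log\cD_n\le-\e_n\log p_n\longrightarrow a.
\]
Thus the sequence is admissible. Fix $\delta>0$. By Markov's inequality, the events
\[
E_n=\Big\{\Phi^{\e_n}\in F,\ \frac12\int_0^T|h_n|_0^2\,dt\le a+\delta\Big\}
\]
satisfy $\liminf_n\QX_n(E_n)\ge\delta/(a+\delta)$. Proposition \ref{weak} gives a path $\Phi\in F$ with $I_{\ka,\xi}(\Phi)\le a+\delta$. Letting $\delta\to0$ proves (i).

\smallskip\noindent{\bf Step 2: lower bound.} Let $O$ be open and let $\Phi\in O\cap\cS_{\ka,\xi}(h)$. If $\ka>0$, or if (B.1) or (B.2) holds, put $h_\e=h$. Otherwise $\ka=0$ and (B.3) holds, and we use the feedback control
\[
h_\e(t)=\cM(t,\Phi^\e(t))^{-1}\cM(t,\Phi(t))\,h(t),
\]
for which $\s(\Phi^\e)h_\e=\s(\Phi)h$. In both cases $|h_\e|_0\le C|h|_0$. Let $\QX_\e$ be the probability whose density is \eqref{expo} with $(\e,h_\e)$ in place of $(\e_n,h_n)$. Under $\QX_\e$, the process $\Phi^\e$ solves \eqref{control} with control $h_\e$ and with the Wiener process $\tilde W=W-\e^{-1/2}\int_0^\cdot h_\e\,dt$.

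Fix $\delta>0$. We claim that the event
\[
\Omega_\e=\Big\{\Phi^\e\in O,\ \frac12\int_0^T|h_\e|_0^2\,dt\le\frac12\int_0^T|h|_0^2\,dt+\delta\Big\}
\]
satisfies $\QX_\e(\Omega_\e)\to1$. If not, Proposition \ref{weak} gives $\e_n\to0$ and points $\omega_n\notin\Omega_{\e_n}$ at which $\Phi^{\e_n}$ converges to some $\Phi'\in\cS_{\ka,\xi}(h')$. In the first case $h'=h$, so $\Phi'=\Phi$ by Theorem \ref{wp}. In the second case $\s(\Phi')h'=\s(\Phi)h$, so $\Phi'=\Phi$ by Remark \ref{sameforce}; dominated convergence then gives $h_{\e_n}(\omega_n)\to h$ strongly in $L^2(0,T;H_0)$. In either case $\omega_n\in\Omega_{\e_n}$ for large $n$. This contradiction proves the claim.

Finally, $\sqrt\e\int_0^T(h_\e,d\tilde W)_0\to0$ in $L^2(\QX_\e)$. So for small $\e$, the part of $\Omega_\e$ on which this variable is at most $\delta$ has $\QX_\e$-probability at least $1/2$. Therefore
\begin{align*}
\PX(\Phi^\e\in O)&\ge\EX_{\QX_\e}\Big[1_{\Omega_\e}\exp\Big(-\frac1{\sqrt\e}\int_0^T(h_\e,d\tilde W)_0-\frac1{2\e}\int_0^T|h_\e|_0^2\,dt\Big)\Big]\\
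&\ge\frac12\exp\Big(-\frac1\e\Big[\frac12\int_0^T|h|_0^2\,dt+2\delta\Big]\Big).
\end{align*}
Let $\e\to0$, then $\delta\to0$, and optimize over $(\Phi,h)$. This gives \eqref{LB}.
\end{proof}

For constant $\ka_\e=\ka>0$, Theorem \ref{main} recovers the LDP of \cite{DM} and its known extension to gradient noise \cite{TV}. We record two consequences for small diffusivity.

\begin{cor}\label{cor}
{\rm(i)} If $\ka_\e\to0$ and $\xi_\e\to\xi$, then under Assumption A alone, for each $\delta>0$,
\[
\lim_{\e\to0}\e\log\PX\Big(\int_0^T|\sqrt{\ka_\e}\,\nabla\theta^\e|^2\,dt\ge\delta\Big)=-\infty.
\]
{\rm(ii)} Suppose also that one of {\rm(B.1)--(B.3)} holds. For each $(\e,\ka,\xi)$, let $\Phi^\e_{\ka,\xi}$ be any solution of \eqref{Benard}. Then, for every bounded continuous $f:X\to\R$,
\[
-\e\log\EX\exp\big(-f(\Phi^\e_{\ka,\xi})/\e\big)\longrightarrow\inf_X(f+I_{\ka,\xi}),
\]
uniformly for $(\ka,\xi)$ in compact subsets of $[0,\infty)\times H$.
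\end{cor}

\begin{proof}
For (i), apply \eqref{UB} to the closed set $\{\int_0^T|q|^2dt\ge\delta\}$, on which $I_{0,\xi}=\infty$. For (ii), Theorem \ref{main} and Varadhan's lemma give convergence to $\inf_X(f+I_{\ka,\xi})$ along every family $(\ka_\e,\xi_\e)\to(\ka,\xi)$. Convergence along all such families implies that the limit is continuous and that the convergence is uniform on compact sets.
\end{proof}

\section{Optimality of the exponent}\label{s5}

The next result shows that the norm $|\cdot|_{-1}$ in (B.1) cannot be replaced by any stronger Sobolev norm. Its coefficient satisfies all the hypotheses of \cite{DM}.

\begin{theorem}\label{sharp}
Let $0\le s<1$. There are $\xi\in H$ and a bounded, time independent coefficient $\s=\s(\theta)$ of rank at most one, with
\[
|\s(\theta)-\s(\eta)|_{L_Q}\le C|\theta-\eta|_{-s},
\]
for which the following hold.
\begin{enumerate}
\item[(i)] For every choice of $0<\ka_\e\to0$, the unique solutions starting at $\xi$ violate \eqref{LB} with $I=I_{0,\xi}$. So does a family of solutions with $\ka_\e\equiv0$.
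\item[(ii)] There are $0<\ka_\e\to0$ and $\xi_\e\to\xi$ such that the unique solutions $\Phi^\e$ satisfy no LDP in $X$, whatever the rate function.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi=(0,\theta_0)$ and $w=(-\partial_2\chi,\partial_1\chi)\in D(A_1)$, where
\[
\theta_0(x)=\sum_{j\ge1}j^{-2}\cos(2^j\pi x_2),\qquad\chi(x)=\frac l{2\pi}\sin\Big(\frac{2\pi x_1}l\Big)\sin^2(\pi x_2).
\]
Fix a unit vector $\mathsf e\in H_0$, let $\bar\theta$ denote the average of $\theta$ in $x_1$, and set
\[
\s^0h=(h,\mathsf e)_0\,(w,0),\qquad\Lambda(\theta)=1\wedge|\theta-\bar\theta|_{-s},\qquad\s(\theta)=\Lambda(\theta)\,\s^0.
\]
The map $\theta\mapsto\bar\theta$ is an orthogonal projection commuting with $A_2$. So $\Lambda$ is $1$-Lipschitz for $|\cdot|_{-s}$.

If $\theta$ depends only on $x_2$, then $\theta e_2$ is a gradient and $\Lambda(\theta)=0$. Hence, for all $\e$ and all $\ka\ge0$,
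\begin{equation}\label{trivial}
\phi(t)=(0,e^{-t\ka A_2}\theta_0)
\end{equation}
solves \eqref{Benard}. For $\ka>0$ and $\e\le\e_0$ it is the only solution. We shall construct a skeleton solution at $\ka=0$ whose velocity does not vanish.

\smallskip\noindent{\bf Step 1: a forced solution.}
Let $\alpha=3/(1-s)$ and $a(t)=t^{\alpha+2}$. Let $(u,\theta)$ solve the deterministic system with $\ka=0$, initial condition $\xi$ and forcing $(a''w,0)$. It exists and is unique by Theorem \ref{wp}, applied to $\s^0$. In Steps 1 and 2, $t>0$ is small and the constants do not depend on $t$ or $j$.

By \eqref{lagr}, $\theta-x_2$ is constant along trajectories, so $\theta$ is bounded. Put $\Theta=\theta-\theta_0$. Since $\partial_t\Theta=-\nabla\cdot(u\theta)+u_2$,
\[
|\Theta(t)|_{-1}\le C\int_0^t|u|\,d\tau.
\]
As $\cP(\theta_0e_2)=0$, we have $\frac d{dt}|u|^2+\nu\|u\|^2\le C|\Theta|_{-1}^2+Ca''|u|$. With $m(t)=\sup_{[0,t]}|u|$, this gives
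\[
m^2+\nu\int_0^t\|u\|^2d\tau\le Ct^3m^2+Ca'm.
\]
Hence
\begin{equation}\label{small}
|u(t)|^2+\int_0^t\|u\|^2d\tau\le Ca'(t)^2,\qquad|\Theta(t)|_{-1}\le Ca(t).
\end{equation}
The remainder $r=u-a'w$ solves
\[
\partial_tr+\nu A_1r+\cP(u\cdot\nabla r)=\cP(\Theta e_2)-a'\big[\nu A_1w+\cP(u\cdot\nabla w)\big],\qquad r(0)=0.
\]
So $\frac d{dt}|r|^2\le Ca^2+Ca'|r|$, and therefore $|r(t)|\le Ca(t)$. In particular, $u(t)\ne0$ for small $t>0$.

\smallskip\noindent{\bf Step 2: a lower bound for $\Lambda(\theta)$.}
For $j\ge3$, let $\varphi_j=\cos(2\pi x_1/l)\sin(2^j\pi x_2)$. This is an eigenfunction of $A_2$, with $\bar\varphi_j=0$ and $|A_2^{s/2}\varphi_j|\le C2^{js}$. Since $2^j\pm2$ is not a power of $2$,
\[
(\theta_0w_2,\partial_2\varphi_j)=\frac{\pi l\,2^j}2\int_0^1\theta_0\sin^2(\pi x_2)\cos(2^j\pi x_2)\,dx_2=\frac{\pi l\,2^j}{8j^2},
\]
while $|(\theta_0w_1,\partial_1\varphi_j)|\le C$. The temperature equation gives
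\[
(\theta(t),\varphi_j)=a(t)(\theta_0w,\nabla\varphi_j)+\int_0^t\big[(\theta_0r,\nabla\varphi_j)+(\Theta,u\cdot\nabla\varphi_j)+(u_2,\varphi_j)\big]d\tau.
\]
Note that $u\cdot\nabla\varphi_j\in V_2$ and $\|u\cdot\nabla\varphi_j\|\le C4^j\|u\|$. By Step 1, the three integrals are bounded by $C2^jta$, $C4^ja\sqrt t\,a'$ and $Ca$ respectively. Thus
\[
(\theta(t),\varphi_j)\ge2^ja(t)\Big[\frac{\pi l}{8j^2}-C\big(2^{-j}+t+2^jt^{\alpha+3/2}\big)\Big].
\]
Choose $j$ with $t^{-\alpha}\le2^j<2t^{-\alpha}$. The error in the bracket is then $O(t)$, which is $o(j^{-2})$. Hence, for some $c>0$,
\[
|\theta(t)-\bar\theta(t)|_{-s}\ge c\,\frac{2^{j(1-s)}a(t)}{j^2}\ge c\,\frac{t^{-3}a(t)}{j^2}.
\]
Since $a''=(\alpha+2)(\alpha+1)t^{-2}a$ and $j=O(\log(1/t))$, there is $t_*\in(0,T)$ such that $u(t_*)\ne0$ and
\begin{equation}\label{Lam}
\Lambda(\theta(t))\ge a''(t)>0\qquad\text{for }0<t\le t_*.
\end{equation}

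\smallskip\noindent{\bf Step 3: proof of (i).}
Let $\Phi^*$ be the solution on $[0,T+1]$, with $\ka=0$ and initial condition $\xi$, for the forcing $(fw,0)$, where $f=a''1_{[0,t_*]}$. It agrees with $(u,\theta,0)$ on $[0,t_*]$. By \eqref{Lam}, it is a skeleton solution for $\s$, with the control $h=1_{(0,t_*]}a''\Lambda(\theta^*)^{-1}\mathsf e$, and $|h|_0\le1$. So $I_{0,\xi}(\Phi^*)\le t_*/2$.

Put $d_*=|u^*(t_*)|/2$ and $O_d=\{\Phi\in X:\sup_t|u(t)|>d\}$. The open set $O_{d_*}$ contains $\Phi^*$, but it has probability $0$ for the solutions \eqref{trivial}. This proves (i).

\smallskip\noindent{\bf Step 4: proof of (ii).}
For $n>1/t_*$, let $\xi_n=\phi^*(1/n)$, so that $\xi_n\to\xi$. Let $\Phi^{n,\ka}$ be the deterministic solution with diffusivity $\ka$, initial condition $\xi_n$ and forcing $(f(\cdot+1/n)w,0)$. By Proposition \ref{weak} and Theorem \ref{wp}(iii), both applied to $\s^0$, we have $\Phi^{n,\ka}\to\Phi^*(\cdot+1/n)$ in $X$ as $\ka\to0$. By \eqref{Lam}, we may choose $\ka_n\in(0,1/n)$ such that $\Phi^{n,\ka_n}\in O_{d_*}$ and
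\[
\Lambda(\theta^{n,\ka_n}(t))\ge\tfrac12a''(t+1/n)\qquad\text{for }0\le t\le t_*-1/n.
\]
As in Step 3, $I_{\ka_n,\xi_n}(\Phi^{n,\ka_n})\le2t_*$. Apply Theorem \ref{main} for each fixed $(\ka_n,\xi_n)$. We find a strictly decreasing sequence $\e_n\to0$ for which the solution with parameters $(\e_n,\ka_n,\xi_n)$ belongs to $O_{d_*}$ with probability at least $\exp(-(2t_*+1)/\e_n)$.

Set $(\ka_\e,\xi_\e)=(\ka_n,\xi_n)$ if $\e=\e_n$, and $(\ka_\e,\xi_\e)=(\e,\xi)$ otherwise. Suppose that an LDP holds with some rate function $I$. The upper bound along $(\e_n)$ shows that $I$ is finite at some point of the closure of $O_{d_*}$, which is contained in $O_{d_*/2}$. For the other values of $\e$, the set $O_{d_*/2}$ has probability $0$ by \eqref{trivial}. This contradicts the lower bound.
\end{proof}

\begin{remark}
We do not prove pathwise uniqueness for \eqref{Benard} when $\ka=0$ and $\e>0$. Theorem \ref{main} shows that, under its hypotheses, all solutions have the same large deviations. The viscosity is fixed throughout, and the noise may depend on the temperature gradient only through $\sqrt\ka\,\nabla\theta$.
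\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.

\bibitem{CM} I. Chueshov and A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, \emph{Appl. Math. Optim.} 61 (2010), 379--420.

\bibitem{CLP} G. Crippa, E. Luongo and U. Pappalettera, Zero-noise selection and large deviations in $L^\infty_tL^p_x$ for the stochastic transport equation beyond DiPerna--Lions, arXiv:2506.06947.

\bibitem{DP} R. Danchin and M. Paicu, Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq partiellement visqueux, \emph{Bull. Soc. Math. France} 136 (2008), 261--309.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Physica D} 240 (2011), 1123--1144.

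\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DM} J. Duan and A. Millet, Large deviations for the Boussinesq equations under random influences, \emph{Stochastic Process. Appl.} 119 (2009), 2052--2081; arXiv:0802.1335.

\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156--163.

\bibitem{GL} L. Galeati and D. Luo, LDP and CLT for SPDEs with transport noise, arXiv:2201.09697.

\bibitem{GHW} B. Gess, D. Heydecker and Z. Wu, Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality, arXiv:2311.02223.

\bibitem{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa and I. Moyano, Uniqueness of the solution to the 2D Vlasov--Navier--Stokes system, \emph{Rev. Mat. Iberoam.} 36 (2020), 37--60.

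\bibitem{He} L. He, Smoothing estimates of 2d incompressible Navier--Stokes equations in bounded domains with applications, \emph{J. Funct. Anal.} 262 (2012), 3430--3464.

\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, \emph{J. Differential Equations} 255 (2013), 2636--2654.

\bibitem{Le} C. L\'eonard, Girsanov theory under a finite entropy condition, in \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012, 429--465.

\bibitem{Ma} M. Mariani, Large deviations principles for stochastic scalar conservation laws, \emph{Probab. Theory Related Fields} 147 (2010), 607--648.

\bibitem{PSZZ} T. Pan, S. Shang, J. Zhai and T. Zhang, Large deviations of fully local monotone stochastic partial differential equations driven by gradient-dependent noise, arXiv:2212.10282.

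\bibitem{Pa} \'E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

\bibitem{QT} Z. Qiu and Y. Tang, Strong pathwise solution and large deviation principle for the stochastic Boussinesq equations with partial diffusion term, arXiv:1906.00827.

\bibitem{SS} S. S. Sritharan and P. Sundar, Large deviations for the two-dimensional Navier--Stokes equations with multiplicative noise, \emph{Stochastic Process. Appl.} 116 (2006), 1636--1659.

\bibitem{Th} E. Theewis, Large deviations for stochastic evolution equations beyond the coercive case, arXiv:2512.19501.

\bibitem{TV} E. Theewis and M. Veraar, Large deviations for stochastic evolution equations in the critical variational setting, arXiv:2402.16622.

\bibitem{TV2} E. Theewis and M. Veraar, Large deviations for SPDEs in maximal regularity spaces, arXiv:2612.41178.

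\end{thebibliography}

\end{document}
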